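\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\so}{\mathfrak{so}}
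\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\og}{\overline{g}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title{Naturally reductive spaces and the nilradical of the transvection algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Storm's theorem that every naturally reductive space is a
$(\fk,B)$-extension of a space whose transvection algebra is the sum of a semisimple
and an abelian ideal. The fiber and both factors of the base are written down directly
in terms of the nilradical and Kostant's invariant form.
\end{abstract}
\maketitle

\section{Introduction}
A naturally reductive space carries a metric connection whose torsion is a parallel
$3$-form and whose curvature is parallel. Riemannian symmetric spaces and normal
homogeneous spaces are the standard examples, and many left-invariant metrics on compact
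Lie groups belong to the class as well, see \cite{DZ}. By a theorem of Kostant
\cite{Kostant} the metric always comes from an invariant, possibly indefinite, bilinear
form on the transvection algebra. Gordon \cite{Gordon} studied these spaces through a Levi
factor and the nilradical of a transitive group. She showed that the nilradical is at most
$2$-step nilpotent and described the naturally reductive nilmanifolds. Related results
hold for geodesic orbit spaces (cf.\ \cite{Nikonorov,GN}), and her theory has recently been
applied in Hermitian geometry in \cite{BP}. In \cite{StormNew} Storm generalized Gordon's
nilmanifolds to the so-called $(\fk,B)$-extensions, and in \cite{Storm} he proved that
these account for all naturally reductive spaces. With this he carried the classification,
previously known up to dimension $6$ (see \cite{AFF} and its references), to dimensions
$7$ and $8$ in \cite{StormClass}.

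\subsection{Results}
We give a new proof of Storm's structure theorem \cite[Thm.~3.18]{Storm}, which is
Theorem~\ref{thm:main} below. It says that the base space associated to the maximal abelian
ideal of an irreducible transvection algebra $\g=\h\oplus\m$ has a transvection algebra
\[
\g^-=(\h_0\oplus\m_0)\oplus_{L.a.}\R^n,
\]
with $\h_0\oplus\m_0$ semisimple or zero, and that the original space is a
$(\fk,B)$-extension of this base. Here $\oplus_{L.a.}$ is the direct sum of Lie algebras.
The uniqueness of the base and of $(\fk,B)$ is Proposition~\ref{prop:iso}.

The proof in \cite{Storm} first develops the structure of an arbitrary abelian ideal. It
then shows that a sum of abelian ideals is abelian, splits $\g$ as a semidirect product,
and applies the theory a second time to the base, whose abelian ideals are lifted to $\g$
and compared with the maximal one. We avoid these steps by starting from the nilradical
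$\fu$ of $\g$. With orthogonal complements taken for Kostant's form, the three pieces are
\[
\R^n=\fu\cap\m,\qquad \fa=\fu\cap(\fu\cap\m)^\perp,\qquad \m_0=\m\cap\fu^\perp ,
\]
where $\fa$ is the maximal abelian ideal. The argument rests on Lemma~\ref{lem:key}, which
observes that certain elements of $\fu$ act both nilpotently and skew-symmetrically. We use
no result of \cite{Storm,StormNew,Gordon}, and we include a proof of Kostant's theorem, so
that only textbook algebra is assumed. Irreducibility is not needed to construct the extension.

Several ingredients are borrowed. Studying the nilradical and playing nilpotency against
skew-symmetry are familiar from \cite{Gordon,Nikonorov,GN}, and
Lemma~\ref{lem:fiber}.\emph{ii)} is a form of Gordon's $2$-step theorem. Passing from an
ideal to its orthogonal complement is the basic tool in the theory of metric Lie algebras,
see \cite{MR,KO}. The graph map $\rho$, the bracket computation in the proof of
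Theorem~\ref{thm:main} and the splitting off of $\ker(\varphi)$ follow \cite{Storm}. Our
contribution is the direct description of the fiber and the base in
Lemmas~\ref{lem:key}--\ref{lem:base}.

\section{Preliminaries}
All Lie algebras are real and finite dimensional, and metrics are positive definite. We
write $\Z(\fu)$ for the center of a Lie algebra $\fu$. The following standard facts can be
found in \cite[Ch.~I, \S\S4--6]{Bourbaki}. A Lie algebra $\g$ has a largest nilpotent ideal,
its \emph{nilradical}, and the elements of this ideal act nilpotently on $\g$. The radical
of an ideal of $\g$ is an ideal of $\g$. If $\fr$ is a solvable ideal, then $[\fr,\fr]$ is a
nilpotent ideal. Ideals and quotients of semisimple Lie algebras are semisimple, where we
count $\{0\}$ as semisimple.

\begin{definition}
A \emph{naturally reductive decomposition} $(\g=\h\oplus\m,g)$ consists of a Lie algebra
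$\g$, a subalgebra $\h$, an $\ad(\h)$-invariant complement $\m$, and an $\ad(\h)$-invariant
metric $g$ on $\m$ for which $g([x,y]_\m,z)$ is alternating in $x,y,z\in\m$. Its
\emph{infinitesimal model} is the pair
\[
T(x,y)=-[x,y]_\m,\qquad R(x,y)=-\ad([x,y]_\h)|_\m ,\qquad x,y\in\m .
\]
Two decompositions are \emph{isomorphic} if a linear isometry identifies their models. The
decomposition is \emph{reducible} if $T\in\Lambda^3\m_1\oplus\Lambda^3\m_2$ for an orthogonal
splitting $\m=\m_1\oplus\m_2$ with non-zero summands, and \emph{irreducible} otherwise. It is
\emph{effective} if $\h$ acts faithfully on $\m$. If in addition $\h=[\m,\m]_\h$, then we call
$\g=\h\oplus\m$ a \emph{transvection algebra}.
\end{definition}

Every decomposition is isomorphic to a transvection algebra: pass to $\m+[\m,\m]$ and divide
by the kernel of the isotropy representation. A transvection algebra is recovered from its
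model as $\im(R)\oplus\m$. Hence an isomorphism of models extends to a Lie algebra
isomorphism of the transvection algebras.

\begin{theorem}[Kostant, \cite{Kostant}]\label{thm:kostant}
On a transvection algebra $\g=\h\oplus\m$ the metric $g$ has a unique extension to an
$\ad(\g)$-invariant symmetric bilinear form $\og$ with $\h\perp\m$. This form is
non-degenerate.
\end{theorem}
\begin{proof}
We recall the classical argument. Put $R(x,y,z,w)=g(R(x,y)z,w)$. By the Jacobi identity, the
cyclic sum of $R(x,y,z,w)$ over $x,y,z$ equals that of $g(T(x,y),T(z,w))$, which is a
$4$-form $\sigma$. So $R-\frac13\sigma$ is an algebraic curvature tensor, and therefore
$R(x,y,z,w)=R(z,w,x,y)$. Invariance of $\og$ forces
\begin{equation}\label{eq:kostant}
\og(h,[z,w]_\h)=g([h,z],w),\qquad h\in\h,\quad z,w\in\m .
\end{equation}
For $h=[x,y]_\h$ the right-hand side is $-R(x,y,z,w)$. By the symmetry of $R$,
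\eqref{eq:kostant} thus gives a well-defined symmetric form on $\h=[\m,\m]_\h$. It is
non-degenerate by effectiveness, and it is $\ad(\h)$-invariant because $R$ is. Now consider
$\og([\cdot,\cdot],\cdot)$ with each argument in $\h$ or in $\m$. It is alternating by natural
reductivity if no argument is in $\h$, and by \eqref{eq:kostant} if one is. It vanishes if two
are, and it is alternating by $\ad(\h)$-invariance if all three are. So $\og$ is invariant.
\end{proof}

From now on $\perp$ refers to $\og$ unless stated otherwise. If $\fj$ is an ideal of $\g$,
then $\fj^\perp$ is an ideal by invariance. Moreover,
$\og([\fj,\fj^\perp],\g)=\og(\fj^\perp,[\g,\fj])=0$. As $\og$ is non-degenerate and
$\m^\perp=\h$, we obtain
\begin{equation}\label{eq:perp}
[\fj,\fj^\perp]=\{0\}\qquad\text{and}\qquad(\fj\cap\m)^\perp=\fj^\perp+\h .
\end{equation}
We also note that $\ad(\h)$ is skew-symmetric for a positive definite metric on all of $\g$.
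One can take $g$ on $\m$ and $-\mathrm{tr}(\ad(h)|_\m\,\ad(h')|_\m)$ on $\h$.

\subsection{Naturally reductive fiber bundles}\label{sec:bundles}
Let $\g=\h\oplus\m$ be a transvection algebra and let $\fa$ be an abelian ideal with
$\fa\cap\h=\fa\cap\m=\{0\}$. Denote its projections to $\h$ and $\m$ by $\h^+$ and $\m^+$.
Then $\h^+$ is an ideal of $\h$, and
\[
\fa=\{k+\rho(k):k\in\h^+\}
\]
for an $\h$-equivariant linear isomorphism $\rho:\h^+\to\m^+$. In particular $B:=\rho^*g$ is
an invariant metric on $\h^+$. The orthogonal complement of $\m^+$ in $\m$ is
$\m^-:=\m\cap\fa^\perp$. It is $\h$-invariant, and \eqref{eq:perp} gives
\begin{equation}\label{eq:a m-}
[\fa,\m^-]=\{0\}.
\end{equation}
So the subalgebra $\fe:=\h\oplus\m^+=\h\oplus\fa$ acts skew-symmetrically on $\m^-$, and
$\g=\fe\oplus\m^-$ is a naturally reductive decomposition with isotropy algebra $\fe$.

\begin{definition}
The decomposition $(\g=\fe\oplus\m^-,g|_{\m^-\times\m^-})$ is the \emph{base space
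associated to} $\fa$, and $\m^+$ is the \emph{fiber direction}.
\end{definition}

By \eqref{eq:a m-} the base space has the same model as the decomposition
$\g/\fa=\h\oplus\m^-$. The fiber decomposition $\g=\h^+\oplus\h^-\oplus\m^+\oplus\m^-$ of
\cite{Storm} also involves an ideal $\h^-$ complementary to $\h^+$ in $\h$, which we do not
need.

\subsection{\texorpdfstring{$(\fk,B)$}{(k,B)}-extensions}
Let $\g^-=\h_0\oplus\m^-$ be a transvection algebra with metric $g$ and model $(T_0,R_0)$.
Let $\s(\g^-)$ be the algebra of those derivations of $\g^-$ that vanish on $\h_0$ and
restrict to skew-symmetric endomorphisms of $\m^-$. Take a Lie algebra $\fk$ with an
invariant metric $B$, and a homomorphism $\varphi:\fk\to\s(\g^-)$. Let $\n$ be a second copy
of $\fk$, with $\hat k\in\n$ corresponding to $k\in\fk$, and put
$\psi=\ad\oplus\varphi:\fk\to\so(\n\oplus\m^-)$.

\begin{definition}[\cite{StormNew}]
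The \emph{$(\fk,B)$-extension} of $\g^-$ is the pair of tensors
\[
T=T_0+\sum_i\varphi(k_i)\wedge\hat k_i+2T_\n,\qquad R=R_0+\sum_i\psi(k_i)\odot\psi(k_i)
\]
on $(\n\oplus\m^-,B\oplus g)$. Here $(k_i)$ is an orthonormal basis of $\fk$, and $T_\n$ is
the $3$-form $B([\cdot,\cdot],\cdot)$ on $\n$.
\end{definition}

Define $\mu:\Lambda^2\m^-\to\fk$ by $B(\mu(x,y),k)=g(\varphi(k)x,y)$. For $k,l\in\fk$ and
$x,y\in\m^-$ the definition then reads
\begin{equation}\label{eq:ext}
\begin{aligned}
T(\hat k,\hat l)&=2\widehat{[k,l]}, & R(\hat k,\hat l)&=\psi([k,l]),\\
T(\hat k,x)&=\varphi(k)x, & R(\hat k,x)&=0,\\
T(x,y)&=T_0(x,y)+\widehat{\mu(x,y)},\qquad & R(x,y)&=R_0(x,y)+\psi(\mu(x,y)),
\end{aligned}
\end{equation}
where $R_0(x,y)$ acts as zero on $\n$. In \cite{Storm} the map $\varphi$ has to be injective,
except when $\g^-=\{0\}$. In that case every $(\fk,B)$ is admitted, by the convention
$\s(\{0\})=\so(\infty)$. We allow any $\varphi$, and we show that Storm's requirement is met
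for irreducible spaces.

\section{The structure of a naturally reductive space}
In this section $\g=\h\oplus\m$ is a transvection algebra and $\fu$ is its nilradical. We put
\begin{equation}\label{eq:pieces}
\fv:=\fu\cap\m,\qquad \fa:=\fu\cap\fv^\perp,\qquad \m_0:=\m\cap\fu^\perp .
\end{equation}
These subspaces are $\h$-invariant. Since $\og$ is positive definite on $\fv$, we have
$\fu=\fa\oplus\fv$. For the same reason $\g=\fv\oplus\fv^\perp$, so \eqref{eq:perp} gives
\begin{equation}\label{eq:g}
\g=\fv+\fu^\perp+\h .
\end{equation}

\subsection{The fiber}

\begin{lemma}\label{lem:key}
Let $\fj$ be an ideal of $\g$. If $x\in\fu$ is orthogonal to $\fj\cap\m$, then
$[x,\fj]=\{0\}$.
\end{lemma}
\begin{proof}
By \eqref{eq:perp} we can write $x=y+h$ with $y\in\fj^\perp$ and $h\in\h$, and then
$\ad(x)|_\fj=\ad(h)|_\fj$. The left-hand side is nilpotent and the right-hand side is
skew-symmetric for a positive definite metric. Hence both are zero.
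\end{proof}

\begin{lemma}\label{lem:fiber}
With the notation \eqref{eq:pieces} we have:
\begin{enumerate}[i)]
\item $\fa$ is an abelian ideal of $\g$, and $\fa\cap\m=\fa\cap\h=\{0\}$;
\item $[\fv,\fv]\subset\fa$;
\item $\Z(\fu)$ is an abelian ideal of $\g$ that contains all abelian ideals. If the
decomposition is irreducible and $\dim\m>1$, then $\Z(\fu)=\fa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $\fv$ and $\fu^\perp$ commute with $\Z(\fu)$. So by \eqref{eq:g} every $\h$-invariant
subspace of $\Z(\fu)$ is an abelian ideal of $\g$. This applies in particular to $\Z(\fu)$
itself.

\emph{i)} Lemma~\ref{lem:key} with $\fj=\fu$ gives $\fa\subset\Z(\fu)$, so $\fa$ is an
abelian ideal. We have $\fa\cap\m=\fv\cap\fv^\perp=\{0\}$. It follows that
$[\fa\cap\h,\m]\subset\fa\cap\m=\{0\}$, and effectiveness gives $\fa\cap\h=\{0\}$.

\emph{ii)} For $x\in\fv$ consider the nilpotent operator induced by $\ad(x)$ on
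$\fu/\fa\cong\fv$. It is skew-symmetric for $g$, because $\og$ is invariant and
$\fa\perp\fv$. Hence it is zero.

\emph{iii)} An abelian ideal $\fb$ lies in $\fu$, and $\fu$ is the sum of $\fb\cap\m$ and
$\fu\cap(\fb\cap\m)^\perp$. The first summand commutes with $\fb$ because $\fb$ is abelian,
and the second does by Lemma~\ref{lem:key}. Thus $\fb\subset\Z(\fu)$.

Now write $\Z(\fu)=\fa\oplus\fw$ with $\fw=\Z(\fu)\cap\fv$. As $\fw$ is $\h$-invariant, it is
an abelian ideal. So $[\g,\fw]\subset\fw$ and $\og([\g,\fw],\fw)=\og(\g,[\fw,\fw])=0$. Since
$\og$ is definite on $\fw$, we get $[\g,\fw]=\{0\}$ and in particular $T(\fw,\m)=0$. If
$\dim\m>1$, then a line in $\fw$ and its orthogonal complement in $\m$ would make the
decomposition reducible.
\end{proof}

\subsection{The base}
By Lemma~\ref{lem:fiber}.\emph{i)} we can apply Section~\ref{sec:bundles} to $\fa$, and we use
the notation $\h^+,\m^+,\m^-,\rho,B$ introduced there. The space $\m^-=\m\cap\fa^\perp$
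contains $\fv$, and the orthogonal complement of $\fv$ in it is
$\m\cap(\fa+\fv)^\perp=\m_0$. Thus
\[
\g=\fa\oplus\h\oplus\m_0\oplus\fv\qquad\text{and}\qquad\fv^\perp=\fa\oplus\h\oplus\m_0 .
\]

\begin{lemma}\label{lem:base}
The Lie algebra $\g/\fa=\h\oplus\m^-$ has an ideal
\[
\g^-=(\h_0\oplus\m_0)\oplus_{L.a.}\fv
\]
with $\h_0\subset\h$, with $\h_0\oplus\m_0$ semisimple and with $\fv$ abelian, such that
$\g^-=\h_0\oplus\m^-$ is the transvection algebra of the base space associated to $\fa$.
Moreover, $[\h_0,\h^+]=[\h_0,\m^+]=\{0\}$ in $\g$.
\end{lemma}
\begin{proof}
Let $\fr$ be the radical of $\fu^\perp$. It is a solvable ideal of $\g$, so
$[\fr,\fr]\subset\fu$ and $[\fr,[\fr,\fr]]\subset[\fu^\perp,\fu]=\{0\}$. Hence $\fr$ is
nilpotent, and $\fr\subset\fu\cap\fu^\perp\subset\fa$. The image of $\fu^\perp$ in $\g/\fa$
is therefore semisimple. It commutes with the image $\fv$ of $\fu$, which is an abelian
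ideal of $\g/\fa$ by Lemma~\ref{lem:fiber}.\emph{ii)}.

In $\g/\fa$ let $\g_0:=\m_0+[\m_0,\m_0]$. This subspace lies in the image of $\fu^\perp$.
Since $\fu^\perp\subset\fv^\perp$, it also lies in $\h\oplus\m_0$, and so
$\g_0=\h_0\oplus\m_0$ with $\h_0=[\m_0,\m_0]_\h$. It is $\h$-invariant, it commutes with
$\fv$, and
\[
[\m_0,\g_0]\subset[\m_0,\h]+[\m_0,\m_0]\subset\g_0 .
\]
Thus $\g_0$ is an ideal of $\g/\fa$. It is contained in a semisimple algebra, so it is
semisimple. We set $\g^-:=\g_0\oplus\fv$. The decomposition $\g^-=\h_0\oplus\m^-$ has the same
model as $\g/\fa=\h\oplus\m^-$, which is the model of the base space.

As a subspace of $\g$, the algebra $\h_0$ lies in $\fu^\perp+\fa$, so it commutes with $\fa$.
Since $\ad(\h_0)$ preserves $\h$ and $\m$, it annihilates both projections $\h^+$ and $\m^+$
of $\fa$. In particular $\h_0$ acts faithfully on $\m^-$, because it does so on $\m$. Hence
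$\g^-=\h_0\oplus\m^-$ is a transvection algebra.
\end{proof}

By Lemma~\ref{lem:base} the algebra $\h^+$ preserves the ideal $\g^-$ and annihilates $\h_0$.
Its adjoint action therefore defines a homomorphism $\varphi:\h^+\to\s(\g^-)$. We can now
prove the structure theorem.

\begin{theorem}\label{thm:main}
Let $(\g=\h\oplus\m,g)$ be a transvection algebra and let $\fa$ be the abelian ideal from
\eqref{eq:pieces}.
\begin{enumerate}[i)]
\item The base space associated to $\fa$ is isomorphic to
\[
\big(\g^-=(\h_0\oplus\m_0)\oplus_{L.a.}\R^n,\ g|_{\m^-\times\m^-}\big),
\]
where $\g^-$ is its transvection algebra and $\h_0\oplus\m_0$ is semisimple or $\{0\}$.
\item The isometry $\rho\oplus\id$ is an isomorphism from the $(\h^+,\rho^*g)$-extension of
$\g^-$ onto $(\g=\h\oplus\m,g)$.
\item Suppose that the decomposition is irreducible and $\dim\m>1$. Then $\fa$ is the maximal
abelian ideal of $\g$, and either $\varphi$ is injective or $\g^-=\{0\}$. Thus $\h^+$ is a
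subalgebra of $\s(\g^-)$ and the extension is one in the sense of \cite{Storm}.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{i)} This is Lemma~\ref{lem:base} with $\R^n=\fv$.

\emph{ii)} We identify $\n$ with $\m^+$ by $\hat k=\rho(k)$. Since $\rho$ is equivariant, we
have $\ad(k)|_\m=\psi(k)$ for $k\in\h^+$. Let $k,l\in\h^+$ and $x,y\in\m^-$. We know that
$[k+\hat k,l+\hat l]=0$ because $\fa$ is abelian, and that $[k+\hat k,x]=0$ by
\eqref{eq:a m-}. Expanding these equations gives
\begin{equation}\label{eq:br1}
[\hat k,\hat l]=-[k,l]-2\widehat{[k,l]}\qquad\text{and}\qquad[\hat k,x]=-\varphi(k)x .
\end{equation}
Next write $[x,y]=[x,y]^-+c+\hat c$, where $[x,y]^-\in\h_0\oplus\m^-$ is the bracket in
$\g^-$ and $c\in\h^+$. Taking the product with $\hat k$ we find
\[
B(c,k)=\og([x,y],\hat k)=\og([\hat k,x],y)=-g(\varphi(k)x,y).
\]
So $c=-\mu(x,y)$, that is,
\begin{equation}\label{eq:br2}
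[x,y]=[x,y]^--\mu(x,y)-\widehat{\mu(x,y)} .
\end{equation}
Now take the $\m$- and $\h$-components of \eqref{eq:br1} and \eqref{eq:br2}, and recall that
$\h_0$ acts as zero on $\m^+$. The result is exactly \eqref{eq:ext}.

\emph{iii)} The first claim is Lemma~\ref{lem:fiber}.\emph{iii)}. Let $\fl=\ker(\varphi)$ and
let $\fl'$ be its $B$-orthogonal complement in $\h^+$. These are commuting ideals, so
\eqref{eq:ext} shows that $T(\rho(\fl),\rho(\fl')\oplus\m^-)=0$. Hence
$T\in\Lambda^3\rho(\fl)\oplus\Lambda^3(\rho(\fl')\oplus\m^-)$, and irreducibility forces
$\fl=\{0\}$ or $\m^-=\{0\}$.
\end{proof}

\begin{definition}
Following \cite{Storm}, we call $\g^-$ the \emph{canonical base space} and $\m^+$ the
\emph{canonical fiber direction}.
\end{definition}

\begin{remark}
The only irreducible space left out in \emph{iii)} is the line $\g=\m=\R$. Its maximal abelian
ideal lies in $\m$, a case that the fiber decomposition in \cite[Thm.~3.18]{Storm} also leaves
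out. Parts \emph{i)} and \emph{ii)} present the line as its own trivial extension. It is also
the $(\R,B)$-extension of a point.
\end{remark}

\section{Uniqueness and the isomorphism criterion}
The canonical base space and the extension data are invariants of the infinitesimal model, and
they determine it, cf.\ \cite[Prop.~4.6]{Storm}.

\begin{proposition}\label{prop:iso}
Up to isomorphism, a naturally reductive space is in exactly one way a $(\fk,B)$-extension
with $\n$ equal to the canonical fiber direction. Two spaces are isomorphic if and only if
there are an isomorphism $\tau:\m_1^-\to\m_2^-$ of their canonical base spaces and an
isometric Lie algebra isomorphism $\theta:\h_1^+\to\h_2^+$ such that
$\varphi_2(\theta k)=\tau\varphi_1(k)\tau^{-1}$ on $\m_2^-$ for all $k\in\h_1^+$.
\end{proposition}
\begin{proof}
Existence is Theorem~\ref{thm:main}. Once the subspace $\n$ is fixed, the model determines all
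the data: $B$ is the restriction of the metric, and the three lines of \eqref{eq:ext} give in
turn the bracket of $\fk$, the map $\varphi$ and the pair $(T_0,R_0)$. This proves the first
statement.

An isomorphism of models extends to an isomorphism of transvection algebras, which respects
$\h$, $\m$, $\og$ and the nilradical. By \eqref{eq:pieces} it respects $\fa$, and hence $\m^+$
and $\m^-$. By the first paragraph its restrictions to these two subspaces give $\theta$ and
$\tau$. Conversely, \eqref{eq:ext} shows that $\theta\oplus\tau$ is an isomorphism of the
extensions.
\end{proof}

\begin{remark}
As in \cite[Sec.~4]{Storm}, uniqueness refers to the canonical fiber direction, and this
condition cannot be dropped. For an example let $e_1,\dots,e_6$ be orthonormal, write
$e_{ij}=e_i\wedge e_j$, put $\omega=e_{12}+e_{45}$, and consider
\[
T=e_{12}\wedge e_3+\omega\wedge e_6,\qquad R=\omega\odot\omega-e_{45}\odot e_{45}.
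\]
With $\n=\R e_6$ this is an extension of $SU(2)\times S^2$, where $T_0=e_{12}\wedge e_3$ and
$R_0=-e_{45}\odot e_{45}$. With $\n=\R e_3\oplus\R e_6$ it is an extension of $S^2\times S^2$,
where $T_0=0$ and $R_0=-e_{12}\odot e_{12}-e_{45}\odot e_{45}$. Both bases have a semisimple
transvection algebra.
\end{remark}

\end{document}
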